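\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\def\rmlabel{\upshape({\itshape \roman*\,})}
\def\alabel{\upshape({\itshape \alph*\,})}
\let\sm=\setminus
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\cF}{\mathscr{F}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\title{A short proof of Tur\'an's Theorem for the Fano plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bellmann and Reiher showed that for $n\ge 8$ the balanced, complete, bipartite
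hypergraph is the unique largest $3$-uniform hypergraph on $n$ vertices without a
Fano plane, and that for $n=7$ there is precisely one further extremal example.
We give a short and self-contained proof of their theorem. It treats even and
odd~$n$ alike, and it rests on a count of perfect matchings on six vertices and
a single inequality for multigraphs.
\end{abstract}

\maketitle

\section{Introduction}

Tur\'an's hypergraph problem, which goes back to~\cite{Turan}, asks for the
maximum number $\ex(n,F)$ of edges in a hypergraph on $n$ vertices that contains
no copy of a given hypergraph~$F$. Here and below, hypergraphs are $3$-uniform.
The problem is open even for the tetrahedron $K_4^{(3)}$. One of the few cases
with a complete answer is that of the \emph{Fano plane}~$\cF$, the hypergraph
with seven vertices and seven edges in which each pair of vertices lies in
exactly one edge.

A hypergraph is \emph{bipartite} if its vertex set can be split into two
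classes $X$ and $Y$ neither of which contains an edge. If it has $n\ge3$
vertices, then it has at most $\frac{n-2}{2}|X||Y|$ edges, and hence at most
\begin{equation}\label{eq:b}
	b(n)=\frac{n-2}{2}\cdot\left\lfloor\frac{n^2}{4}\right\rfloor\,.
\end{equation}
Equality holds only for the \emph{balanced, complete, bipartite}
hypergraph~$B_n$, whose classes differ in size by at most one and whose edges
are all triples meeting both classes. The Fano plane is not bipartite, for
otherwise each of its edges would contain two pairs crossing the partition,
while there are at most $12$ such pairs. So $\ex(n,\cF)\ge b(n)$. For $n=7$
this bound is also given by the hypergraph $J_7$ consisting of the $30$ triples
that do not contain a fixed pair of vertices. As this pair lies in no edge, we
have $\cF\not\subseteq J_7$.

S\'os conjectured in the 1970s that $B_n$ is extremal (see~\cite{BR} for the
history). De Caen and F\"uredi~\cite{DF} confirmed this asymptotically, and for
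this purpose they introduced the link multigraph method. The exact statement for
large $n$ was obtained independently by F\"uredi and Simonovits~\cite{FS} and by
Keevash and Sudakov~\cite{KS}. Finally, Bellmann and Reiher~\cite{BR} settled
the problem for all $n$.

\begin{thm}[Bellmann and Reiher]\label{thm:main}
	If $n\ge 7$, then $\ex(n,\cF)=b(n)$. Up to isomorphism, the extremal
	hypergraphs are $B_7$ and $J_7$ when $n=7$, and $B_n$ alone when $n\ge 8$.
\end{thm}

The proof in~\cite{BR} quotes a theorem from~\cite{FS} on multigraphs with four
colours, and establishes a further bound for five colours by a case analysis.
It also requires three statements on hypergraphs with seven or eight vertices
and, since the induction depends on the parity of $n$, two characterisations
of~$B_n$.

Our aim is to give a simpler proof, which quotes no extremal result. We keep
the plan of~\cite{BR}: first exclude cliques of order five, then remove a
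tetrahedron and study the case of equality. The savings are the following.
\begin{enumerate}
	\item[$\bullet$] Any six vertices spanning at least $18$ edges contain three
		tetrahedra that cover each of them twice. By averaging over these, we
		avoid the five-colour problem altogether. One inequality, applied to sets
		of four, five, and six vertices, then drives the induction for all $n\ge 8$.
	\item[$\bullet$] The four-colour bound of F\"uredi and Simonovits receives a
		short proof that looks only at the multiplicities of the edges.
	\item[$\bullet$] One count of perfect matchings yields everything we need about
		small hypergraphs, including the case $n=7$. An exchange argument based on
		it replaces both characterisations of $B_n$.
\end{enumerate}

The idea of averaging over tetrahedra comes from earlier work on other forbidden
hypergraphs for which $B_n$ is extremal. Keevash and Mubayi~\cite{KM} applied it
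to cliques of order five when they determined $\ex(n,F_{3,3})$. In recent work on
$\ex(n,F_{4,3}^-)$, Fang~\cite{Fang} also applied it to six vertices spanning at
least $19$ edges. Further sources are indicated where they are used. Like the
proof in~\cite{BR}, ours does not yield the stability theorem of~\cite{FS,KS}.

\subsection*{Organisation}
Section~\ref{sec:pre} contains some elementary counting, the case $n=7$, and a
criterion for being bipartite. The multigraph inequality is proved in
Section~\ref{sec:multi}, and the induction is carried out in
Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:pre}

It will be convenient to count \emph{nonedges}, that is, triples of vertices
which are not edges. A vertex $v$ \emph{misses} a pair $xy$ of other vertices if
$vxy$ is a nonedge. A \emph{clique} is a set of vertices containing no nonedge,
and a \emph{tetrahedron} is a clique of order four. A hypergraph without a copy
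of $\cF$ is called \emph{Fano-free}.

\subsection{Counting in \texorpdfstring{$B_n$}{B(n)}}
The numbers of triples and of pairs lying within a class of $B_n$ are
\[
	t(n)=\binom n3-b(n)=\binom{\lfloor n/2\rfloor}{3}+\binom{\lceil n/2\rceil}{3}
	\quad\text{ and }\quad
	p(n)=\binom{\lfloor n/2\rfloor}{2}+\binom{\lceil n/2\rceil}{2}\,.
\]
Note that $2p(n)=\lceil n(n-2)/2\rceil$. We shall use the following values.
\[
	\begin{array}{c|cccccc}
		n    & 4 & 5 & 6 & 7 & 8 & 9\\ \hline
		t(n) & 0 & 1 & 2 & 5 & 8 & 14\\
		p(n) & 2 & 4 & 6 & 9 & 12 & 16
	\end{array}
\]

\begin{fact}\label{fact:t}
	For all $m,r\ge 2$ we have
	$t(m+r)\le t(m)+t(r)+\frac12 r\,p(m)+\frac12 m\,p(r)$.
\end{fact}

\begin{proof}
	Split an $m$-set and a disjoint $r$-set into two halves each, as evenly as
	possible. There are two ways of joining each half of the first set to a
	different half of the second. Both give bipartitions with at least $t(m+r)$
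	triples inside the classes. The $t(m)+t(r)$ triples contained in a half are
	counted both times. The $r\,p(m)+m\,p(r)$ triples formed by a pair in a half of
	one set and a vertex of the other set are counted once, and no further triples
	are counted.
\end{proof}

\subsection{Tetrahedra}
Let $H$ be a hypergraph with $n\ge 4$ vertices and at least $b(n)$ edges.
By~\eqref{eq:b} we have $b(n)\ge\frac18(n-2)(n^2-1)>\frac34\binom n3$. So four
vertices of $H$ span more than three edges on average, and $H$ contains a
tetrahedron.

We call a set $R$ of vertices \emph{evenly covered} if there is a nonempty
family of tetrahedra contained in $R$ such that all vertices of $R$ lie in
equally many of them. Cliques of order four and five clearly have this property.

\begin{fact}\label{fact:cover}
	Every set $R$ of six vertices with at most two nonedges is evenly covered.
	Moreover, $R$ induces a copy of $B_6$ if and only if it contains no clique of
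	order five.
\end{fact}

\begin{proof}
	Take triples $A,B\subseteq R$ such that every nonedge in $R$ is one of them.
	Match $A\sm B$ with $B\sm A$, and match $A\cap B$ with $R\sm(A\cup B)$. This
	partitions $R$ into three pairs, each of which meets both $A$ and $B$. Their
	complements in $R$ are three tetrahedra covering every vertex twice.

	The set $R$ contains no clique of order five if and only if none of its
	vertices lies in all of its nonedges. This means that it has two disjoint
	nonedges.
\end{proof}

\subsection{Finding Fano planes}\label{subsec:Fano}
We use the same two descriptions of $\cF$ as~\cite{BR}. Both are verified by
checking that each pair of vertices is covered once.
\begin{enumerate}[label=\alabel]
	\item\label{it:line} Let $M_1,M_2,M_3$ be the three perfect matchings of a set
		of four vertices, and let $k_1,k_2,k_3$ be three further vertices. The
		triple $k_1k_2k_3$ and the six triples $k_ixy$ with $xy\in M_i$ form a Fano
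		plane.
	\item\label{it:point} Let $M=\{x_0x_1,y_0y_1,z_0z_1\}$ be a perfect matching of
		a set of six vertices, and let $v$ be a further vertex. The eight
		\emph{transversals} $x_iy_jz_k$ of $M$ fall into two families according to
		the parity of $i+j+k$. Either family forms a Fano plane together with
		$vx_0x_1$, $vy_0y_1$, and~$vz_0z_1$.
\end{enumerate}

\subsection{Small hypergraphs}
The next lemma contains~\cite[Lemma~2.3]{BR}.

\begin{lem}\label{lem:six}
	In a Fano-free hypergraph, let $R$ be a set of six vertices with at most two
	nonedges, and let $v\notin R$ be a further vertex.
	\begin{enumerate}[label=\rmlabel]
		\item\label{it:five} If $R$ does not induce a copy of $B_6$, then $v$ misses
			at least five pairs in $R$. If $R$ is a clique and $v$ misses exactly five
			pairs in $R$, then these pairs have a common vertex.
		\item\label{it:three} If $R$ induces a copy of $B_6$ with classes $A$
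			and $B$, then $v$ misses at least three pairs in~$R$. If it misses exactly
			three, then they are the pairs in $A$ or the pairs in $B$.
	\end{enumerate}
\end{lem}

\begin{proof}
	Call a perfect matching $M$ of $R$ \emph{blocked} if $v$ misses one of its
	pairs. If $M$ is not blocked, then both families in~\ref{it:point} contain a
	nonedge. In this case $R$ has exactly two nonedges $A$ and $B$, both are
	transversals of $M$, and $|A\cap B|\in\{0,2\}$.

	In the situation of~\ref{it:five}, an unblocked matching can only exist if
	$|A\cap B|=2$. It then contains the pair $A\mathbin{\triangle}B$ but not the
	pair $A\cap B$, which leaves two possibilities. So at least $13$ of the $15$
	perfect matchings are blocked. Every pair lies in three of them, and thus $v$
	misses at least five pairs. If $R$ is a clique, then all $15$ matchings are
	blocked. Five pairs can achieve this only if no two of them lie in a common
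	matching. They then intersect pairwise, and so they form a star.

	In the situation of~\ref{it:three}, the nine matchings
	$\{ab,A\sm\{a\},B\sm\{b\}\}$ with $(a,b)\in A\times B$ are blocked, since $A$
	is not a transversal of any of them. View them as the cells of a $3\times3$
	board. A pair in $A$ blocks a row, a pair in $B$ blocks a column, and any other
	pair blocks one cell. At least three pairs are needed to block the whole board,
	and three suffice only if they block the three rows or the three columns.
\end{proof}

\begin{cor}\label{cor:seven}
	A Fano-free hypergraph $H$ with seven vertices and at most five nonedges is
	isomorphic to $B_7$ or $J_7$.
\end{cor}

\begin{proof}
	On average, six vertices of $H$ contain at most $5\cdot\frac47<3$ nonedges.
	So there is a vertex $v$ such that Lemma~\ref{lem:six} applies to
	$R=V(H)\sm\{v\}$. If $R$ induces a copy of $B_6$, then $v$ misses at most three
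	pairs, and part~\ref{it:three} gives $H\cong B_7$. Otherwise, by
	part~\ref{it:five}, $v$ lies in five nonedges. Hence $R$ is a clique, the five
	pairs missed by $v$ form a star, and $H\cong J_7$.
\end{proof}

\subsection{Recognising bipartite hypergraphs}
The condition on tetrahedra in the following lemma also appears in the analysis
of equality in~\cite{BR} and~\cite{Fang}.

\begin{lem}\label{lem:bip}
	Let $H$ be a Fano-free hypergraph containing an induced copy of $B_6$. Suppose
	that for every tetrahedron $K$, each vertex outside $K$ misses exactly one pair
	in~$K$. Then $H$ is bipartite.
\end{lem}

\begin{proof}
	Call $(A,B)$ a \emph{frame} if $A$ and $B$ are the classes of an induced copy
	of $B_6$. This copy has nine tetrahedra, and each of its pairs lies in at least
	three of them. So a vertex $v\notin A\cup B$ misses at most three pairs
	in $A\cup B$. By Lemma~\ref{lem:six}\ref{it:three},
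	\begin{equation}\label{eq:type}
		\text{the pairs in $A\cup B$ missed by $v$ are either those in $A$ or those
		in $B$.}
	\end{equation}

	Fix a frame $(A,B)$. Let $X$ consist of $A$ and the vertices of the first kind,
	and let $Y$ consist of $B$ and the vertices of the second kind. Suppose that
	$(T,B)$ is a frame with $T\subseteq X$, and let $v\in X\sm T$. No vertex of $X$
	misses a pair in $B$. Hence~\eqref{eq:type}, applied to $(T,B)$, shows that the
	pairs in $T\cup B$ missed by $v$ are precisely those in $T$. Replacing any
	vertex of $T$ by $v$ therefore produces another frame.

	Every triple in $X$ can be reached from $A$ by such replacements, and so it is
	a nonedge. By symmetry, $Y$ contains no edge either.
\end{proof}

\section{Multigraphs}\label{sec:multi}

A \emph{multigraph} $(S,c)$ consists of a finite set $S$ and a nonnegative
integer $c(xy)$, the \emph{multiplicity}, for each pair $xy$ in $S$. For
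$X\subseteq S$ we write $c(X)$ for the sum of the multiplicities of the pairs
in $X$. The \emph{degree} of a vertex $v$ is $d(v)=c(S)-c(S\sm\{v\})$.

\begin{dfn}
	A multigraph $(S,c)$ is \emph{admissible} if every set $Q\subseteq S$ of four
	vertices with $c(Q)\le4$ contains two disjoint pairs whose multiplicities add
	up to $4$.
\end{dfn}

Thus any four vertices of an admissible multigraph satisfy $c(Q)\ge4$, and in
the case of equality $c$ vanishes on $Q$ outside one perfect matching. Our
examples are the complements of the link multigraphs of de Caen and
F\"uredi~\cite{DF}. The greedy argument for the next lemma is standard; compare
\cite[Lemma~3.5]{BR}.

\begin{lem}\label{lem:link}
	Let $K$ be a tetrahedron in a Fano-free hypergraph, and let $S$ be a set of
	vertices disjoint from $K$. If $c_K(xy)$ denotes the number of vertices of $K$
	missing the pair $xy$, then $(S,c_K)$ is admissible.
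\end{lem}

\begin{proof}
	Let $Q\subseteq S$ consist of four vertices with $c_K(Q)\le4$. Number its
	perfect matchings $M_1,M_2,M_3$ so that their total multiplicities satisfy
	$c_1\ge c_2\ge c_3$. Then $c_2\le2$ and $c_3\le1$. If $c_1\le3$, then for each
	$i\in\{1,2,3\}$ at least $4-c_i\ge i$ vertices of $K$ miss neither pair
	of~$M_i$. We can thus successively choose distinct vertices $k_1,k_2,k_3\in K$
	such that $k_i$ misses neither pair of $M_i$. As $k_1k_2k_3$ is an edge,
	\ref{it:line} yields a Fano plane. Hence $c_1=4$.
\end{proof}

For link multigraphs, the following bound is the complementary form of the upper
bound in~\cite[Theorem~2.2]{FS}. Our proof begins as that
of~\cite[Lemma~2.1]{KM} does, by locating first a pair and then a triple of
extreme multiplicity.

\begin{prop}\label{prop:multi}
	Every admissible multigraph $(S,c)$ with $m\ge4$ vertices satisfies
	$c(S)\ge 2p(m)$.
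\end{prop}

\begin{proof}
	Since $c(S)$ is an integer, it suffices to show $c(S)\ge\frac12m(m-2)$. We use
	induction on $m$, the case $m=4$ being part of the definition. Suppose that
	$m\ge5$ and $c(S)<\frac12m(m-2)$. The induction hypothesis gives
	$d(v)<\frac12m(m-2)-\frac12(m-1)(m-3)=m-\frac32$, and so
	\begin{equation}\label{eq:deg}
		d(v)\le m-2\quad\text{ for every } v\in S\,.
	\end{equation}

	The average degree is less than $m-2$, so some vertex $x$ has $d(x)\le m-3$.
	Choose $y\ne x$ with $c(xy)=0$. Since $d(x)+d(y)<2(m-2)$, there is a third
	vertex $z$ with $c(xz)+c(yz)\le1$. Thus $T=\{x,y,z\}$ satisfies $c(T)\le1$.
	By admissibility, each vertex outside $T$ is joined to $T$ with total
	multiplicity at least $4-c(T)$. Summing the degrees in $T$, we obtain
	\begin{equation}\label{eq:T}
		2c(T)+(m-3)\bigl(4-c(T)\bigr)\le d(x)+d(y)+d(z)\le 3m-7\,.
	\end{equation}

	If $c(T)=0$, then~\eqref{eq:T} forces $m=5$. But the vertices outside $T$ have
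	degree at least~$4$, contrary to~\eqref{eq:deg}.

	If $c(T)=1$, then equality holds in~\eqref{eq:T}, so $c(T\cup\{v\})=4$ for
	every $v\notin T$. Write $T=\{u,u',u''\}$ with $c(u'u'')=1$. On $T\cup\{v\}$
	the function $c$ vanishes outside one perfect matching, which has to be
	$\{uv,u'u''\}$. Hence $c(uv)=3$ for every $v\notin T$. This gives
	$d(u)\ge3(m-3)>m-2$, which again contradicts~\eqref{eq:deg}.
\end{proof}

\begin{cor}\label{cor:avg}
	Let $R$ be an evenly covered set of $r$ vertices in a Fano-free hypergraph,
	and suppose that there are $m\ge4$ vertices outside $R$. Then at least
	$\frac12 r\,p(m)$ nonedges have exactly one vertex in $R$.
\end{cor}

\begin{proof}
	Let $S$ be the set of vertices outside $R$, and let the tetrahedra
	$K_1,\dots,K_s\subseteq R$ cover each vertex of $R$ equally often, namely
	$4s/r$ times. The sum $\sum_{j}c_{K_j}(S)$ counts every nonedge in question
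	$4s/r$ times and counts nothing else. By Lemma~\ref{lem:link} and
	Proposition~\ref{prop:multi}, it is at least $2s\,p(m)$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

The hypergraphs named in Theorem~\ref{thm:main} are Fano-free and have exactly
$t(n)$ nonedges. It therefore suffices to show that they are the only Fano-free
hypergraphs with $n\ge7$ vertices and at most $t(n)$ nonedges. We do so by
induction on $n$, starting from Corollary~\ref{cor:seven}.

Let $H$ be such a hypergraph with $n\ge8$ vertices. By the induction hypothesis,
\begin{equation}\label{eq:IH}
	\text{any $m$ vertices contain at least $t(m)$ nonedges whenever $7\le m<n$.}
\end{equation}
For a set $R$ of vertices, let $\bar e_i(R)$ be the number of nonedges with
exactly $i$ vertices in $R$. Suppose that $R$ is evenly covered, and put $r=|R|$
and $m=n-r$. If $m\ge4$, then Corollary~\ref{cor:avg} and Fact~\ref{fact:t}
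yield
\begin{equation}\label{eq:key}
\begin{split}
	\bar e_0(R)+\tfrac12 r\,p(m)+\bar e_2(R)
	&\le \bar e_0(R)+\bar e_1(R)+\bar e_2(R)\\
	&\le t(n)\le t(m)+t(r)+\tfrac12 r\,p(m)+\tfrac12 m\,p(r)\,.
\end{split}
\end{equation}
Now $\bar e_0(R)\ge t(m)-2$. This follows from~\eqref{eq:IH} if $m\ge7$, and from
$t(m)\le2$ otherwise. Consequently,
\begin{equation}\label{eq:e2}
	\bar e_2(R)\le\tfrac12 m\,p(r)+t(r)+2\,.
\end{equation}

\begin{clm}\label{clm:K5}
	There is no clique of order five in $H$.
\end{clm}

\begin{proof}
	Suppose that $Q$ is such a clique. For $n\ge9$ we obtain from~\eqref{eq:e2}
	that
	\[
		\bar e_2(Q)\le 2(n-5)+3<3(n-5)\,,
	\]
	and for $n=8$ we have $\bar e_2(Q)\le t(8)=8<3(n-5)$ as well. So some vertex
	$v\notin Q$ misses at most two pairs in $Q$.

	The set $R=Q\cup\{v\}$ has at most two nonedges. By Fact~\ref{fact:cover} it is
	evenly covered and does not induce a copy of $B_6$. For $n\ge10$ we obtain
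	from~\eqref{eq:e2} that
	\[
		\bar e_2(R)\le 3(n-6)+4<5(n-6)\,,
	\]
	and for $n\in\{8,9\}$ we have $\bar e_2(R)\le t(n)<5(n-6)$ as well. So some
	vertex outside $R$ misses at most four pairs in $R$, contrary to
	Lemma~\ref{lem:six}\ref{it:five}.
\end{proof}

From now on let $m=n-4\ge4$.

\begin{clm}\label{clm:K4}
	If $K$ is a tetrahedron in $H$, then each vertex outside $K$ misses exactly one
	pair in $K$, and $\bar e_1(K)=2p(m)$.
\end{clm}

\begin{proof}
	By Claim~\ref{clm:K5}, any five vertices contain a nonedge and any six vertices
	contain at least two. Together with $t(4)=0$ and~\eqref{eq:IH}, this shows
	$\bar e_0(K)\ge t(m)$. By the same claim each vertex outside $K$ misses at
	least one pair in $K$, so $\bar e_2(K)\ge m$. For $R=K$, the first expression
	in~\eqref{eq:key} is therefore at least $t(m)+2p(m)+m$, which is the value of
	the last one. Equality must hold in all of these estimates, and the claim
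	follows.
\end{proof}

As we saw in Section~\ref{sec:pre}, there is a tetrahedron $K$ in $H$. Since
\[
	\bar e_1(K)=2p(m)\le\tfrac12(m-1)^2<\binom m2\,,
\]
some pair $xy$ outside $K$ is missed by no vertex of $K$. By
Claim~\ref{clm:K4}, the set $K\cup\{x,y\}$ contains exactly two nonedges. By
Claim~\ref{clm:K5} and Fact~\ref{fact:cover}, it induces a copy of $B_6$. Hence
Lemma~\ref{lem:bip} applies, and $H$ is bipartite. As $H$ has at least $b(n)$
edges, it is isomorphic to $B_n$. This proves Theorem~\ref{thm:main}. \qed

\end{document}
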